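\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

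\title{Betti numbers characterise rational $\T^2$-equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a converse to Barucco's computation of $\T^2$-equivariant elliptic cohomology on representation spheres. Suppose that the values of a $2$-periodic $\T^2$-equivariant cohomology theory over $\C$ on spheres of virtual complex representations have the same dimensions as those of elliptic cohomology. Then the theory is the elliptic cohomology of a unique elliptic curve with invariant differential. No product, orientation or curve is assumed. In particular Barucco's theory is equivalent to that of Lurie and Gepner--Meier. For a torus of any rank $r\geq 2$ the same hypothesis determines the curve and the Cousin complex of the theory in the algebraic model. For the circle the statement is false.
\end{abstract}
\maketitle
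\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Equivariant elliptic cohomology has been constructed in several ways. Grojnowski \cite{Gro07} glued it from Borel cohomology. Lurie \cite{Lur18} and Gepner and Meier \cite{GM23} obtained it from oriented spectral elliptic curves. Greenlees \cite{Gre05} for the circle, and Barucco \cite{Bar22} for the $2$-torus, wrote it down in the algebraic model for rational equivariant spectra \cite{Gre08,GS18}. The last two theories are called elliptic because their values on representation spheres are the cohomology groups of line bundles on the curve or on its square. It is natural to ask whether such a computation identifies the theory. Barucco raises the related problem of comparing his theory with the spectral one.

Earlier characterisations start from much more structure. The axioms of Ginzburg, Kapranov and Vasserot \cite{GKV95} involve the curve, products and change of groups. Linskens, Meier and Neugebauer \cite{LMN26} classify $E_\infty$-rings that are equivariant for all compact abelian Lie groups at once. Here we start from one group, an additive theory, and a table of dimensions in which no curve appears. We show that for the $2$-torus this is enough.

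\subsection{The main result}
Let $T=\T^r$. A \emph{periodic theory} is a rational $T$-spectrum $E$ with a homomorphism of graded rings $\C[u^{\pm1}]\to[E,E]^T_*$, where $|u|=2$. For a virtual complex representation $V=\sum m_\chi[\chi]$ and a subgroup $H$ we write
\[
E^i_H(V):=\pi^H_{-i}(S^V\wedge E),\qquad i\in\Z/2 .
\]
We attach to $V$ the integral symmetric form $q(V):=\sum m_\chi\chi^2$ on the cocharacter lattice.

\begin{definition}\label{def:betti}
A periodic theory has \emph{elliptic Betti numbers} if the following holds for every $V$.
\begin{enumerate}
\item If $q(V)$ is non-degenerate of index $i$, then $\dim E^i_T(V)=|\det q(V)|$ and $E^{i+1}_T(V)=0$.
\item If $q(V)$ has a radical of rank $\nu>0$, and $\bar q$ is the form induced on the quotient lattice, then $E^0_T(V)$ and $E^1_T(V)$ both have dimension $2^{\nu-1}|\det\bar q|$.
\end{enumerate}
\end{definition}

Let $\cC$ be a complex elliptic curve and put $X=\cC^r$. A character gives a map $\chi:X\to\cC$, and $V$ gives the divisor $D_V=\sum m_\chi\,\chi^{-1}(0)$. The numbers above are the dimensions of the even and odd cohomology of $\cO(D_V)$. For a non-zero invariant differential $\omega$ on $\cC$ we denote by $\Ell(\cC,\omega)$ the Lurie--Gepner--Meier theory, recalled in Section \ref{sec:examples}.

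\begin{theorem}\label{thm:main}
Let $E$ be a periodic theory for $\T^2$ with elliptic Betti numbers. Then there are a pair $(\cC,\omega)$ and an equivalence of $\T^2$-spectra
\[
E\simeq\Ell(\cC,\omega)
\]
which is $\C[u^{\pm1}]$-linear on Borel cohomology. The pair is unique up to isomorphism, and every pair occurs.
\end{theorem}

Thus $E$ is automatically an $E_\infty$-ring, and it extends to all compact abelian Lie groups. We also obtain the comparison asked for in \cite{Bar22}.

\begin{corollary}\label{cor:comparison}
Barucco's theory $E\cC_{\T^2}$, built from a curve $\cC$ and a coordinate $t_e$, is equivalent to $\Ell(\cC,\omega)$, where $\omega$ agrees with $dt_e$ at the identity.
\end{corollary}

Filtering a $T$-spectrum by the codimension of isotropy gives a complex in the abelian model $\A(T)$, which we call its \emph{Cousin complex} (Appendix \ref{app}). Complexes of this kind underlie \cite{Bar22} and are studied in \cite{Gre26}.

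\begin{theorem}\label{thm:allranks}
Let $r\geq2$ and let $E$ be a periodic theory for $\T^r$ with elliptic Betti numbers. Then $E$ determines a pair $(\cC,\omega)$, and the Cousin complexes of $E$ and $\Ell(\cC,\omega)$ are isomorphic complexes of injectives in $\A(\T^r)$. When $q(V)$ is positive definite there are isomorphisms $E^0_T(V)\cong H^0(\cC^r,\cO(D_V))$ compatible with the inclusions of representations.
\end{theorem}

Theorem \ref{thm:main} follows from this by a parity argument which needs $r=2$. For $r\geq3$ we do not claim that the spectrum itself is determined. For $r=1$ both theorems fail (Remark \ref{rem:circle}).

The proof treats classes in $E^0_T(V)$ as if they were meromorphic functions. Their images in Borel cohomology are Laurent expansions. A class attached to a representation of a quotient circle has an expansion in one variable, which can be read off on any complementary circle. When $r\geq2$ there are many complementary circles, and comparing them shows that certain expansions multiply. This gives a functional equation for one Laurent series, whose only solutions are Weierstrass $\wp$-functions. A second comparison identifies the expansions at all other torsion points.

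Recovering a curve from a space of Laurent series is the idea of the Krichever correspondence \cite{SW85}. Recovering $\sigma$ from identities among its quotients goes back to Weierstrass and, for sequences, to Ward \cite{War48}. Ando and Greenlees \cite{AG11} used such quotients in the opposite direction, to build Thom classes.

\subsection{Outline of the paper}
In Section \ref{sec:subgroups} we deduce from the hypothesis the values of the theory at subgroups. In Section \ref{sec:expansions} we define the expansions. Section \ref{sec:curve} constructs the curve, and Section \ref{sec:torsion} determines the expansions at its torsion points. In Section \ref{sec:cousin} we rebuild the Cousin complex, and for $r=2$ the spectrum. Section \ref{sec:examples} treats the known theories and completes the proofs. The Appendix lists what we need about algebraic models.

\subsection{Notation and Conventions}
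Spectra are rational and subgroups are closed. We write $H_e$ for the identity component of $H$, and $T[n]$ for the $n$-torsion of $T$. The letter $F$ denotes a finite subgroup, and $\F$ is the family of these. Characters are written additively and regarded as linear forms, and $x_1,\dots,x_r$ is a basis of the character lattice. Trivial summands of representations are discarded, which is harmless by periodicity.

We say that $V$ is \emph{positive on $H$} if $q(V)$ is positive definite on $\Lie H$, and \emph{positive} if this holds for $H=T$. We put $\Gamma:=\{U\mid q(U)=0\}$. For a virtual representation $W=\sum m_j[j]$ of $\T$ we put $q(W)=\sum m_jj^2$, and $\Gamma_1:=\{W\mid q(W)=0\}$. Its inflation along $\chi$ is $\chi^*W$. The restriction of $V$ along a primitive cocharacter $v$ is $V|_v$. For a genuine representation $A$, the map $a_A$ is induced by $S^0\to S^A$.

In Sections \ref{sec:subgroups}--\ref{sec:cousin} we assume that $r\geq2$ and that $E$ has elliptic Betti numbers.

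\section{Values at the subgroups}\label{sec:subgroups}
Suppose that $\chi$ is non-trivial on $H_e$, and put $H'=H\cap\ker\chi$. The dual of the cofibre sequence $H/H'_+\to S^0\to S^{[\chi]}$ gives the exact sequence
\begin{equation}\label{eq:les}
E^i_H(V-[\chi])\xrightarrow{a_\chi}E^i_H(V)\xrightarrow{\mathrm{res}}E^i_{H'}(V)\longrightarrow E^{i+1}_H(V-[\chi]).
\end{equation}
Every subgroup is cut out by $r-\dim H$ characters, so all these spaces are finite dimensional.

\begin{lemma}\label{lem:finiteindex}
\begin{enumerate}
\item Restriction to a subgroup of finite index is surjective.
\item If $\chi$ is trivial on $H_e$, then $E^i_H(V+[\chi])\cong E^i_H(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ is connected, conjugations act trivially. So transfer followed by restriction is multiplication by the index, which proves (1).

In (2) the sphere $S^{[\chi]}$ is inflated from the finite group $H/H_e$. The idempotents of the rational Burnside ring split it into summands of $S^0$ and $S^2$ \cite[Appendix A]{GrM95}, because the Weyl groups preserve orientations. Now use periodicity.
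\end{proof}

\begin{proposition}\label{prop:parity}
If $q(V)$ is non-degenerate of index $i$ on $\Lie H$, then $E^{i+1}_H(V)=0$. If moreover $H$ is a subtorus, then $\dim E^i_H(V)=|\det q(V|_H)|$. Finally $\dim E^0_{T[n]}(V)=n^{2r}$.
\end{proposition}
\begin{proof}
We prove the vanishing by descending induction on $\dim H$. The case $H=T$ is the hypothesis. Otherwise choose $G\supset H$ of dimension $\dim H+1$ and a character $\alpha$ trivial on $H_e$ but not on $G_e$. Choose $n\geq2$ with $n\alpha$ trivial on $H$. Then $H$ has finite index in $H'=G\cap\ker(n\alpha)$.

On $\Lie G$ the determinant of $q(V)+t\alpha^2$ is a non-constant affine function of $t$. Let $t_0$ be its zero. The index is $i$ for $t>t_0$ and $i+1$ for $t<t_0$. Choose an integer $t$ with $t-n^2<t_0<t$, and put $V'=V+t[\alpha]$. By induction $E_G^{i+1}(V')=0$ and $E_G^{i+2}(V'-[n\alpha])=0$. Hence $E_{H'}^{i+1}(V')=0$ by \eqref{eq:les}, and Lemma \ref{lem:finiteindex} gives $E_H^{i+1}(V)=0$.

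The Euler characteristic of $E^*_T(V)$ is $\det q(V)$ for every $V$. By \eqref{eq:les}, passing to the kernel of $\chi$ takes the difference of the values at $q$ and $q-\chi^2$. Iterating gives $\det q(V|_H)$ for a subtorus $H$, and $n^{2r}$ for $T[n]$.
\end{proof}

In particular $E^*_F(V)$ is even for every finite $F$, and $E^0_1(V)$ is one-dimensional.

\begin{lemma}\label{lem:onto}
\begin{enumerate}
\item If $U\in\Gamma$, then $E^0_T(U)\to E^0_1(U)$ is surjective.
\item Suppose that $q(V)=m\alpha^2$ with $m>0$, and that $\alpha$ maps the circle $K$ isomorphically to $\T$. Then $E^0_T(V)\to E^0_K(V)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2) choose the basis so that $\alpha=x_1$ and $K=\bigcap_{j\geq2}\ker x_j$. Let $S\supset K$ be a coordinate subtorus. Suppose that $q(V'|_S)$ is diagonal, with first entry $m$, with $\nu$ entries $0$, and with all other entries $-1$. Then
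\[
\dim E^*_S(V')\leq 2^\nu m .
\]
For $\nu=0$ this is Proposition \ref{prop:parity}. In general apply \eqref{eq:les} to a coordinate with entry $0$: each neighbour of $E_S^*(V')$ has dimension at most $2^{\nu-1}m$ by induction.

If equality holds, that sequence is short exact, and equality holds again on the smaller subtorus. By hypothesis equality holds for $S=T$ and $V'=V$. So each restriction on the way from $T$ to $K$ is surjective. Part (1) is the same argument with the bound $2^\nu$, using all $r$ coordinates.
\end{proof}

\begin{rem}\label{rem:restrict}
From now on the hypothesis is used only through Proposition \ref{prop:parity} and Lemma \ref{lem:onto}. Both pass to the restriction of $E$ to a subtorus, since representations can be inflated along a retraction onto the subtorus.
\end{rem}

\section{Expansions}\label{sec:expansions}
Let $\hE:=F(E\F_+,E)$, and for $F$ finite put
\[
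M_F:=\pi_0\big((\Phi^FE)^{hT/F}\big).
\]
The space $\pi_*\Phi^FE$ is a summand of $E^*_F(0)$, so it is even and finite dimensional. Hence the homotopy fixed point spectral sequence collapses, and $M_F$ is a free module of finite rank over
\[
P:=\C[[x_1,\dots,x_r]].
\]
Here a character $\chi$ acts as $u\,c_1(\chi)$, through $H^*(BT/F;\Q)\cong H^*(BT;\Q)$. We write $\FF$ for the fraction field of $P$.

Let $\mathfrak a_H\subset P$ be generated by the linear forms vanishing on $\Lie H$. The splitting of $E\F_+$ and the Thom isomorphism in Borel cohomology give
\begin{equation}\label{eq:hat}
\hE^0_H(V)\cong\prod_{F\leq H}M_F/\mathfrak a_HM_F,\qquad \hE^1_H(V)=0 .
\end{equation}
Restrictions are the evident projections. On the factor $F$, the map $a_\chi$ is multiplication by $\chi$ if $F\leq\ker\chi$, and the identity otherwise. In particular $a_\chi$ is injective on $\hE^0_H$ when $\chi$ is non-trivial on $H_e$. For finite $H$ we have $E^0_H(V)=\hE^0_H(V)$. Thus $\bigoplus_{F\leq T[n]}M_F$ has rank $n^{2r}$, and $M_1$ has rank one.

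\begin{definition}
Let $\eps_F:E^0_T(V)\to M_F$ be the component of $E\to\hE$ at $F$. Put
\[
e_F(V):=\prod_{F\leq\ker\chi}\chi^{m_\chi},\qquad \lambda_F(t):=\eps_F(t)/e_F(V)\in M_F\otimes_P\FF .
\]
We call $\lambda_F(t)$ the \emph{expansion} of $t$ at $F$, and we put $L(V):=\lambda_1(E^0_T(V))$.
\end{definition}

We have $\lambda_F(a_\chi t)=\lambda_F(t)$. So $\lambda_F$ is defined on $\K:=\pi_0\Phi^TE=\colim_VE^0_T(V)$. The space $L(V)$ grows with $V$. It is unchanged when $[\chi]$ is replaced by $[-\chi]$, since the two spheres agree and only the sign of the Thom class changes.

\begin{lemma}\label{lem:inj}
Suppose that $V$ is positive on $H$, or that $H$ is a circle. Then $E^0_H(V)\to\hE^0_H(V)$ is injective. If $H$ is a subtorus, the component at $F=1$ is already injective.
\end{lemma}
\begin{proof}
We use induction on $\dim H$, the finite case being clear. Choose $\chi$ non-trivial on $H_e$, and primitive on $H$ if $H$ is a subtorus. Let $t$ be in the kernel. By induction $t$ restricts to zero on $H\cap\ker\chi$, so $t=a_\chi t'$. The element $t'$ is again in the kernel, and $V-[\chi]$ has the same restriction to $H\cap\ker\chi$. Repeating, $t$ comes from $E^0_H(V-m[\chi])$ for every $m$. For large $m$ the form has index one on $\Lie H$, so this group is zero.
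\end{proof}

For each $U\in\Gamma$, Lemma \ref{lem:onto} gives $s_U\in E^0_T(U)$ such that $\eps_1(s_U)$ generates $M_1$. We identify $M_1=P$ so that $\eps_1(s_0)=1$. We scale $s_U$ so that $g_U:=\eps_1(s_U)$ has constant term $1$, and we put
\[
\theta_U:=\lambda_1(s_U)=g_U/e_1(U).
\]

Let $v$ be a primitive cocharacter with image $K$. We identify $P/\mathfrak a_K$ with $\C[[z]]$ by $f\mapsto f(zv)$. For a virtual representation $W=\sum m_j[j]$ of $K=\T$ put
\[
e(W):=\prod(jz)^{m_j},\qquad B_v(W):=e(W)^{-1}\eps_1(E^0_K(W))\subset\C((z)).
\]
If $q(W)>0$, this space has dimension $q(W)$. If $q(W)=0$, then $E^0_K(W)\to E^0_1(W)$ is injective by \eqref{eq:les} and surjective by Lemma \ref{lem:onto}. So $\eps_1(E_K^0(W))$ is spanned by a unique series with constant term $1$. In particular $g_U(zv)$ depends only on $v$ and $U|_v$.

We will often use that a power series is determined by its restrictions to a Zariski dense set of lines. For instance, it follows that $L(U)=\C\theta_U$.

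\section{Recovering the curve}\label{sec:curve}
\subsection{Functions of one variable}
For a non-zero character $\chi$ with kernel $H$, put
\[
N_\chi(V):=\pi_0\Big(\big((S^V\wedge E)^H\big)^{hT/H}\Big).
\]
This is a $\C[\chi]$-module, and restriction embeds $N_\chi(V)/\chi$ in $E^0_H(V)$. The Thom isomorphism for $T/H$ gives maps $\eps_\chi:E^0_T(V+\chi^*W)\to N_\chi(V)$. For finite $F\leq H$ there is a $\C[\chi]$-linear map $N_\chi(V)\to M_F$ taking $\eps_\chi(t)$ to $\eps_F(t)$.

\begin{lemma}\label{lem:onevar}
Let $\alpha,\beta,y_3,\dots,y_r$ be a basis of the characters, and put $Y=\sum_{j\geq3}[y_j]$. Let $U\in\Gamma$ and $t\in E^0_T(U+\alpha^*W)$. There is $f\in\C[[z]]$ such that
\[
\eps_\alpha(a_Yt)\equiv f(\alpha)\,\eps_\alpha(a_Ys_U)
\]
in $N_\alpha(U+Y)$, modulo every power of $\alpha$. In particular $\eps_1(t)=f(\alpha)g_U$.
\end{lemma}
\begin{proof}
Let $H=\ker\alpha$. On $H$ the representation $U+Y-[\beta]$ has index one. So $E^0_H(U+Y)$ embeds in $E^0_{H\cap\ker\beta}(U+Y)$, which is one-dimensional. The restriction of $a_Ys_U$ to $H$ is non-zero, because $y_3\cdots y_rg_U$ does not vanish on $\Lie H$. Hence $N_\alpha(U+Y)/\alpha$ is spanned by $\eps_\alpha(a_Ys_U)$, and $f$ is found one coefficient at a time. For the last assertion, map to $M_1$ and cancel $y_3\cdots y_r$.
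\end{proof}

\begin{proposition}\label{prop:B}
For $q(W)>0$ the space $B(W):=B_v(W)$ is independent of $v$. For $U_1\in\Gamma_1$ the space $B_v(U_1)$ is spanned by a series $\psi_{U_1}$ which is independent of $v$, normalised so that $e(U_1)\psi_{U_1}$ has constant term $1$. Moreover:
\begin{enumerate}
\item $L(U+\alpha^*W)=\{\theta_U\,h(\alpha)\mid h\in B(W)\}$ for $U\in\Gamma$ and $\alpha$ primitive;
\item $B(W+U_1)=\psi_{U_1}B(W)$;
\item $U_1\mapsto\psi_{U_1}$ and $U\mapsto\theta_U$ take sums to products, and $\theta_{\alpha^*U_1}=\psi_{U_1}(\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $W$ with $q(W)>0$. By Lemma \ref{lem:onevar} the space $L(U+\alpha^*W)$ consists of the $\theta_Uh(\alpha)$, with $h$ in some subspace $B_{U,\alpha}$ of $\C((z))$. Suppose that $\alpha(v)=1$, and let $K$ be the image of $v$. Lemma \ref{lem:onto} gives
\begin{equation}\label{eq:compare}
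\eps_1\big(E^0_K(U|_v+W)\big)=g_U(zv)\,e(W)\,B_{U,\alpha}.
\end{equation}
Hence $B_{U,\alpha}$ depends only on $v$ and $U|_v$.

Two members of a basis take the value $1$ on a common $v$. Since $r\geq2$, any two primitive characters are joined by a chain of such pairs. So $B_U:=B_{U,\alpha}$ is independent of $\alpha$. It follows that $B_U=B_{U'}$ as soon as $U$ and $U'$ agree on a single circle.

Let $v_1,\dots,v_r$ be the basis dual to $x_1,\dots,x_r$. The representation $U'=x_1^*(U|_{v_1})$ lies in $\Gamma$. It agrees with $U$ on $v_1$ and with $0$ on $v_2$. Therefore $B_U=B_0$. Taking $U=0$ in \eqref{eq:compare} gives $B_v(W)=B_0$ for every $v$. This proves the first assertion and (1).

Taking $U=\alpha^*U_1$ in \eqref{eq:compare} gives (2), with $\psi_{U_1}$ the normalised generator of $B_v(U_1)$. The space $B([1])$ is one-dimensional and contains $1$. So $\psi_{U_1}$ spans $B([1]+U_1)$, and is independent of $v$. Applying (2) twice shows that $\psi$ is multiplicative. Finally
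\begin{equation}\label{eq:lines}
\theta_U(zv)=\psi_{U|_v}(z)
\end{equation}
whenever no character occurring in $U$ vanishes on $v$. The rest of (3) follows by restricting to lines.
\end{proof}

Restricting (1) and (3) along a $v$ with $\alpha(v)=n\neq0$ gives
\begin{equation}\label{eq:dilate}
h\in B(W)\ \Longrightarrow\ h(nz)\in B(n^*W),\qquad \psi_{U_1}(nz)=\psi_{n^*U_1}(z).
\end{equation}

\subsection{The Weierstrass equation}
The spaces $B(W)$ do not change if we restrict $E$ to a $2$-dimensional subtorus. So by Remark \ref{rem:restrict} we may assume $r=2$ in proving statements about them, and we then write $x,y$ for the basis. In that case Lemma \ref{lem:inj} and \eqref{eq:les} show:
\begin{equation}\label{eq:divide}
\text{if $\alpha$ is primitive and divides $\eps_1(t)$, then $t$ is in the image of $a_\alpha$.}
\end{equation}

Put $B_m:=B(m[1])$ for $m\geq1$. It has dimension $m$, and its elements have poles of order at most $m$. For $m\geq2$, those with a smaller pole form $B_{m-1}$, by \eqref{eq:les}. Since $B_1=\C$, there is a unique $p\in B_2$ with leading term $z^{-2}$ and no constant term. As $L(2[x])=L(2[-x])$, the odd series $p(z)-p(-z)$ lies in $B_1$. Thus $p$ is even.

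\begin{proposition}\label{prop:wp}
We have $p'^2=4p^3-g_2p-g_3$ for some $g_2,g_3\in\C$.
\end{proposition}
\begin{proof}
The element $p(y)-p(x)$ of $L(2[x]+2[y])$ vanishes on the lines $x=\pm y$. By \eqref{eq:divide} it lies in $L(U_0)$, where
\[
U_0:=2[x]+2[y]-[x+y]-[x-y]\in\Gamma .
\]
Comparing leading terms gives $p(y)-p(x)=\theta_{U_0}$. Let $a,b$ be coprime integers with $a$, $b$ and $a\pm b$ non-zero. Then \eqref{eq:lines} gives
\begin{equation}\label{eq:ab}
p(bz)-p(az)=\psi_{2[a]+2[b]-[a+b]-[a-b]}(z).
\end{equation}

Take $a=i+j$ and $b=i-j$, with $i,j$ non-zero, coprime and of opposite parity. The resulting identities are the restrictions to infinitely many lines of
\[
p(x-y)-p(x+y)=\theta_{2[x+y]+2[x-y]-[2x]-[2y]},
\]
which therefore holds. Put $\psi_2:=\psi_{4[1]-[2]}=2z^{-3}+\cdots$. By multiplicativity the last identity becomes
\[
p(x-y)-p(x+y)=\frac{\psi_2(x)\,\psi_2(y)}{(p(y)-p(x))^2}.
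\]
Expanding in powers of $y$ gives
\[
-2p'(x)\,y-\tfrac13p'''(x)\,y^3+\cdots=\psi_2(x)\cdot y^4\psi_2(y)\cdot\big(1+2p(x)y^2+O(y^4)\big).
\]
The coefficient of $y$ gives $\psi_2=-p'$. Hence $y^4\psi_2(y)=2y+O(y^5)$. The coefficient of $y^3$ now gives $p'''=12pp'$, and integrating twice proves the claim.
\end{proof}

So $p$ is the Weierstrass series $\wp$ with invariants $g_2,g_3$. Let $\sigma$ be the corresponding sigma series. The classical identities between these series \cite[Chapter XX]{WW} are polynomial in $g_2,g_3$ coefficient by coefficient. They therefore hold even if the discriminant vanishes. We use
\[
\wp(b)-\wp(a)=\frac{\sigma(a+b)\sigma(a-b)}{\sigma(a)^2\sigma(b)^2},\qquad -\wp'(z)=\frac{\sigma(2z)}{\sigma(z)^4}.
\]
The group $\Gamma_1$ is generated by $4[1]-[2]$, the elements $[j]-[-j]$, and the elements $2[a]+2[1]-[a+1]-[a-1]$ with $a\geq2$. Hence \eqref{eq:ab} and \eqref{eq:lines} give, in any rank,
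\begin{equation}\label{eq:sigma}
\psi_{\sum m_j[j]}=\prod\sigma(jz)^{-m_j},\qquad \theta_{\sum m_\chi[\chi]}=\prod\sigma(\chi)^{-m_\chi}.
\end{equation}

Let $\Theta$ be the linear span of the $\psi_{U_1}$, which is a ring. It contains $\wp'(z)$ and $\wp'(2z)$. It also contains $\wp(z)-\wp(2z)$, $\wp(z)-\wp(3z)$ and their inverses. The addition formula
\[
\wp(z)+\wp(2z)+\wp(3z)=\frac14\left(\frac{\wp'(z)-\wp'(2z)}{\wp(z)-\wp(2z)}\right)^2
\]
then shows that $\C[\wp,\wp']\subset\Theta$.

\subsection{Products of expansions}
In the next lemma $r\geq2$ is arbitrary.

\begin{lemma}\label{lem:product}
Let $U\in\Gamma$, and let $h_j\in B_{m_j}\cap\Theta$ with $m_j\geq1$ for $1\leq j\leq r$. Then $\theta_U\prod h_j(x_j)$ lies in $L(V)$, where $V=U+\sum m_j[x_j]$.
\end{lemma}
\begin{proof}
We use induction on the number of non-constant $h_j$. If there is at most one, Proposition \ref{prop:B} applies. Otherwise suppose that $h_1$ and $h_2$ are non-constant. Write $h_1$ as a linear combination of series $\psi_{U_1}$, and absorb each of these in $\theta_U$. By induction the product equals $\lambda_1(t)$ for some $t\in E^0_T(V+A_1)$, where $A_1$ is genuine and inflated along $x_1$. In the same way it equals $\lambda_1(t')$ for some $t'\in E^0_T(V+A_2)$, with $A_2$ inflated along $x_2$. Lemma \ref{lem:inj} gives $a_{A_2}t=a_{A_1}t'$.

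Let $[\chi]$ be a summand of $A_1$ and let $H=\ker\chi$. Then $a_{A_2}t$ restricts to zero on $H$. The map $a_{A_2}$ is injective on $E^0_H(V+A_1)$, by \eqref{eq:les} and Proposition \ref{prop:parity}. So $t$ restricts to zero on $H$, and is in the image of $a_\chi$. In this way we remove the summands of $A_1$ one at a time.
\end{proof}

\begin{proposition}\label{prop:smooth}
The space $B_m$ consists of the elements of $\C[\wp,\wp']$ with a pole of order at most $m$. Moreover $g_2^3\neq27g_3^2$.
\end{proposition}
\begin{proof}
Take $r=2$. We know that $1\in B_1$ and $\wp\in B_2$. The series $\wp'=-\psi_2$ lies in $B_4$ and has a triple pole, so it lies in $B_3$. Let $h\in B_m\cap\C[\wp,\wp']$. The space $L((m+2)[x]+2[y])$ contains $h(x)\wp(y)$ by Lemma \ref{lem:product}. It also contains $h(x)\theta_{U_0}$, and therefore $h(x)\wp(x)$. This has no pole along $y=0$, so \eqref{eq:divide} gives $h\wp\in B_{m+2}$. The first assertion follows by counting dimensions.

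By \eqref{eq:sigma} and the duplication formula,
\[
\psi_3:=\psi_{9[1]-[3]}=3\wp\wp'^2-\tfrac14\wp''^2 .
\]
At a singular point of the cubic both $\wp'$ and $\wp''=6\wp^2-g_2/2$ vanish. So it suffices to show that $\psi_2$ and $\psi_3$ generate the unit ideal of $\C[\wp,\wp']$.

Let $m\geq14$, and let $C_2$ be the subgroup of order two of a circle. Restriction
\[
B_m\longrightarrow E^0_{C_2}(m[1])=\pi_0\Phi^1E\oplus\pi_0\Phi^{C_2}E
\]
has kernel $B(m[1]-[2])=\psi_2B_{m-4}$. The space $B(m[1]-[3])=\psi_3B_{m-9}$ maps onto $E^0_{C_2}(m[1]-[3])$, by Proposition \ref{prop:parity}. The map $a_{[3]}$ is an isomorphism on the summand $\pi_0\Phi^{C_2}E$, and the other summand is one-dimensional. Hence $\psi_2B_{m-4}+\psi_3B_{m-9}$ has codimension at most one in $B_m$. It is contained in $B_{m-1}$, because $\psi_2$ and $\psi_3$ have poles of orders $3$ and $8$. So it equals $B_{m-1}$, and it contains $1$.
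\end{proof}

\begin{definition}
The \emph{curve of $E$} is the complex torus $\cC$ with invariants $g_2,g_3$, with the differential $\omega=dz$. We put $X=\cC^r$.
\end{definition}

By \eqref{eq:sigma}, $\theta_U$ is the expansion at the origin of a meromorphic function on $X$ with divisor $-D_U$. Call $V$ \emph{diagonal} if $q(V)=\sum m_jx_j^2$ with all $m_j\geq1$. Adding summands $[x_i\pm x_j]$ and $[x_j]$ makes any $V$ diagonal.

\begin{corollary}\label{cor:sections}
For diagonal $V$, the map $\lambda_1$ identifies $E^0_T(V)$ with $H^0(X,\cO(D_V))$. Hence it identifies $\K$ with the ring $\bigcup_VH^0(X,\cO(D_V))$, and this ring is spanned by the $\theta_U$.
\end{corollary}
\begin{proof}
Write $V=U+\sum m_j[x_j]$ with $U\in\Gamma$. By the K\"unneth formula, $H^0(X,\cO(D_V))$ is spanned by the products in Lemma \ref{lem:product}. So it is contained in $L(V)$, and both have dimension $\prod m_j$. These products are combinations of the $\theta_{U'}$, because $B_m\subset\Theta$.
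\end{proof}

\section{Expansions at the torsion points}\label{sec:torsion}
We now regard elements of $\K$ as functions on $X$. The goal of this section is to show that every $\lambda_F$ is given by Laurent expansion at torsion points.

\begin{lemma}\label{lem:semilinear}
Let $F\leq T[n]$, $h\in\C[\wp,\wp']$ and $f\in\K$. Then $\lambda_F(h(nx_j)f)=h(nx_j)\lambda_F(f)$ for each $j$.
\end{lemma}
\begin{proof}
We may assume that $j=1$, $f=\theta_U$ and $h\in B_m$. Put
\[
\tilde h=z^mh,\qquad \chi=nx_1,\qquad \alpha=nx_1+x_2,\qquad Y=\sum\nolimits_{j\geq3}[x_j].
\]
By Proposition \ref{prop:B} and \eqref{eq:dilate} there are $t\in E^0_T(U+m[\chi])$ and $t'\in E^0_T(U+m[\alpha])$ with
\[
\eps_1(t)=\tilde h(\chi)g_U,\qquad \eps_1(t')=\tilde h(\alpha)g_U .
\]
The characters $\chi$ and $\alpha$ agree on the subtorus $S=\ker x_2$. So $a_Yt$ and $a_Yt'$ have the same restriction to $S$, by Lemma \ref{lem:inj}.

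Let $H=\ker\chi$ and $G=S\cap H=S\cap\ker\alpha$. Both $N_\chi(U+Y)$ and $N_\alpha(U+Y)$ restrict to
\[
N':=\pi_0\Big(\big((S^{U+Y}\wedge E)^G\big)^{hS/G}\Big).
\]
This is a free $\C[[\chi]]$-module with $N'/\chi=E^0_G(U+Y)$, because $U+Y$ is positive on $G$. The character $\alpha$ is primitive, so Lemma \ref{lem:onevar} applies to $t'$. It shows that the relation
\begin{equation}\label{eq:relation}
\eps_\chi(a_Yt)=\tilde h(\chi)\,\eps_\chi(a_Ys_U)
\end{equation}
holds after restriction to $N'$.

On $H$ the representation $U+Y-[x_2]$ has index one. So $E^0_H(U+Y)\to E^0_G(U+Y)$ is injective, and hence so is $N_\chi(U+Y)/\chi\to N'/\chi$. Since $N'$ is torsion free, the same holds modulo every power of $\chi$. Thus \eqref{eq:relation} holds in $N_\chi(U+Y)$ modulo every power of $\chi$. Mapping to $M_F$ and cancelling $e_F(Y)$ gives $\eps_F(t)=\tilde h(\chi)\eps_F(s_U)$, as required.
\end{proof}

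For a torsion point $w\in X$, let $F(w)$ be the intersection of the kernels of the characters $\chi$ with $\chi(w)=0$. This is a finite subgroup of $T$, and $\chi(w)=0$ if and only if $F(w)\leq\ker\chi$. Let $X(F)$ be the set of $w$ with $F(w)=F$. Write $f_w\in\FF$ for the expansion of $f(w+\,\cdot\,)$ in the linear coordinates $x_1,\dots,x_r$.

\begin{theorem}\label{thm:expansions}
For every finite $F$ there is an isomorphism of $P$-modules $M_F\cong P^{X(F)}$ under which $\lambda_F(f)=(f_w)_{w\in X(F)}$ for all $f\in\K$.
\end{theorem}
\begin{proof}
We treat all $F\leq T[n]$ together. Let $R_n\subset\K$ be generated by the functions $\wp(nx_j)$ and $\wp'(nx_j)$. The function field of $X$ is Galois over the fraction field of $R_n$, with group $X[n]$. So $f\mapsto(f_w)$ gives an isomorphism $\K\otimes_{R_n}\FF\cong\FF^{X[n]}$. By Lemma \ref{lem:semilinear} the maps $\lambda_F$ are $R_n$-linear. They therefore extend to an $\FF$-linear map
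\[
\varphi:\FF^{X[n]}\longrightarrow\bigoplus_{F\leq T[n]}M_F\otimes_P\FF .
\]

Let $V$ be any virtual representation with $q(V)=(n^2+1)\sum x_j^2$. Restriction $E^0_T(V)\to E^0_{T[n]}(V)$ is surjective, by \eqref{eq:les} and Proposition \ref{prop:parity}. The bundle $\cO(D_V)$ is an external product of bundles of degree $n^2+1$, so its sections map onto the sum of its fibres over $X[n]$. Nakayama's lemma on both sides, together with Corollary \ref{cor:sections}, gives
\begin{equation}\label{eq:lattice}
\varphi\Big(\bigoplus_{w\in X[n]}e_{F(w)}(V)^{-1}P\Big)=\bigoplus_{F\leq T[n]}e_F(V)^{-1}M_F .
\end{equation}
Both lattices have rank $n^{2r}$, so $\varphi$ is an isomorphism.

Choose bases of the $M_F$, and let $\phi\in\FF$ be a non-zero matrix entry of $\varphi$ from the point $w$ to the module $M_F$. We claim that $F=F(w)$. If not, some character $\chi$ is trivial on exactly one of the two groups. Put $U=n^2[\chi]-[n\chi]\in\Gamma$. The degrees of $e_F(U)$ and $e_{F(w)}(U)$ are $n^2-1$ and $-1$, in some order. Applying \eqref{eq:lattice} to $V+jU$ gives
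\[
\phi\cdot e_F(V+jU)/e_{F(w)}(V+jU)\in P\qquad\text{for all } j\in\Z .
\]
This is impossible, since the order of this element at the origin is a non-constant affine function of $j$. So $\varphi$ is block diagonal, and \eqref{eq:lattice} shows that it carries $P^{X(F)}$ isomorphically to $M_F$.
\end{proof}

\begin{corollary}\label{cor:positive}
For positive $V$, the space $E^0_T(V)$ consists of the $f\in\K$ with $\lambda_F(f)\in e_F(V)^{-1}M_F$ for all $F$. Hence $E^0_T(V)=H^0(X,\cO(D_V))$.
\end{corollary}
\begin{proof}
Represent such an $f$ by $t\in E^0_T(V+A)$ with $A$ genuine. Its image lies in $a_A\hE^0_T(V)$. If $[\chi]$ is a summand of $A$, then $t$ restricts to zero on $\ker\chi$ by Lemma \ref{lem:inj}, so $t$ is in the image of $a_\chi$. Repeating removes all of $A$. The last assertion follows from Theorem \ref{thm:expansions}, since every component of every $\chi^{-1}(0)$ contains a torsion point.
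\end{proof}

\section{Rebuilding the theory}\label{sec:cousin}
We use the spectra $J^j(E)$ and the modules $I_S(E)$ of Appendix \ref{app}. The idea is to recognise the Cousin complex of $E$ as a subcomplex of that of $\hE$.

\begin{lemma}\label{lem:subcomplex}
Let $S$ be a subtorus.
\begin{enumerate}
\item The module $I_S(E)$ is even and injective, and $I_S(E)\to I_S(\hE)$ is a split monomorphism. It is an isomorphism for $S=1$.
\item If $S\neq1$, the degree zero part of $I_S(E)$ is the union of the images of certain maps $E^0_T(V)\to I_S(E)$ with $V$ positive. These maps are defined for all $T$-spectra and are natural.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a subgroup with $H_e=S$. Then $\pi_*\Phi^HE$ is a natural summand of $\colim E^*_H(V)$, where $V$ runs over the genuine representations with $V^S=0$. Those which are positive on $H$ are cofinal. So $\pi_*\Phi^HE$ is even by Proposition \ref{prop:parity}, and $\pi_*\Phi^H\hE$ is even by \eqref{eq:hat}. The map between them is injective, by Lemma \ref{lem:inj} and because the transition maps for $\hE$ are injective.

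By \eqref{eq:IH}, the map $I_S(E)\to I_S(\hE)$ is then a sum of maps between injective torsion modules which are injective on socles. So it is a split monomorphism. For $S=1$ it is an isomorphism, because $E\to\hE$ is an $\F$-equivalence.

For (2), let $y_1,\dots,y_j$ be a basis of the characters of $T/S$, and let $Q_i$ be the cofibre of $S^0\to S^{m[ny_i]}$. The $T/S$-spectrum $\Sigma^jE\F_+$ is the homotopy colimit over $m$ and $n$ of the spectra $Q_1\wedge\dots\wedge Q_j$. So every element of degree zero in $I_S(E)$ comes from
\[
\pi_0^T(Q_1\wedge\dots\wedge Q_j\wedge S^V\wedge E)
\]
for some $m$, $n$ and some genuine $V$ with $V^S=0$. Since $S\neq1$, we may take $V$ positive.

Each $Q_i$ is built from the spectra $S^{l[ny_i]}\wedge D(T/\ker(ny_i)_+)$ with $1\leq l\leq m$. By Proposition \ref{prop:parity}, the spectrum $Q_1\wedge\dots\wedge Q_i\wedge S^{V'}\wedge E$ has no odd $T$-equivariant homotopy when $V'$ is positive. Therefore the maps $S^{m[ny_i]}\to Q_i$, applied one at a time, induce surjections on $\pi_0^T$. So the element comes from $E^0_T(V+\sum_im[ny_i])$.
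\end{proof}

\begin{theorem}\label{thm:unique}
Let $E$ and $E'$ have elliptic Betti numbers and the same invariants $g_2,g_3$. Then their Cousin complexes are isomorphic complexes of injectives. If $r=2$, there is an equivalence $E\simeq E'$ which is $\C[u^{\pm1}]$-linear on Borel cohomology.
\end{theorem}
\begin{proof}
Corollary \ref{cor:sections} and Theorem \ref{thm:expansions} give isomorphisms $\K\cong\K'$ and $M_F\cong M'_F$ which commute with all the $\lambda_F$. By \eqref{eq:matlis}, the isomorphisms $M_F\cong M_F'$ are induced by a $\C[u^{\pm1}]$-linear isomorphism $I_1(E)\cong I_1(E')$. These modules are injective, so this is realised by an equivalence $E\F_+\wedge E\simeq E\F_+\wedge E'$.

Applying $F(E\F_+,-)$ gives an equivalence $\hE\simeq\hE'$ of $DE\F_+$-modules. It respects Thom isomorphisms, so on the groups \eqref{eq:hat} it induces the given maps. By Corollary \ref{cor:positive} it carries $E^0_T(V)$ onto $E'^{\,0}_T(V)$ for every positive $V$. By Lemma \ref{lem:subcomplex} and periodicity, it carries $I_S(E)$ onto $I_S(E')$ for every $S$. The induced isomorphism of the Cousin complexes of $\hE$ and $\hE'$ therefore restricts to an isomorphism of the subcomplexes belonging to $E$ and $E'$.

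Now let $r=2$, and write $J^j=J^j(E)$ and $J'^j=J^j(E')$. As the terms of the complexes are injective, the isomorphism is realised by equivalences $h_j:J^j\to J'^j$ commuting with the differentials up to homotopy. Put $Z=\widetilde E\F\wedge E$. We have fibre sequences
\[
Z\longrightarrow J^0\longrightarrow J^1,\qquad E\longrightarrow Z\xrightarrow{\ \delta\ }\Sigma^{-1}J^2,
\]
and similarly for $E'$. Complete $h_0$ and $h_1$ to an equivalence $h:Z\to Z'$. The two maps $\delta'h$ and $h_2\delta$ agree on $\Sigma^{-1}J^1$. So their difference factors through a map $J^0\to\Sigma^{-1}J'^2$. Any such map is zero, because $\pi_*^\A J^0$ is even while $\pi_*^\A\Sigma^{-1}J'^2$ is odd and injective.

Passing to fibres gives an equivalence $E\simeq E'$. It restricts to $h_2$ on $E\F_+\wedge E$, so on Borel cohomology it is the chosen isomorphism $M_1[u^{\pm1}]\cong M_1'[u^{\pm1}]$.
\end{proof}

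\section{The known theories}\label{sec:examples}
Let $\cC$ be a complex elliptic curve. The theory of the $\sigma$-function shows that $\cO(D_V)$ depends only on $q(V)$, up to isomorphism. If $q(V)$ is non-degenerate, Riemann--Roch and the index theorem \cite[\S16]{Mum} give the dimensions in Definition \ref{def:betti}(1). If it has a radical of rank $\nu$, the bundle is pulled back from a quotient $\cC^{r-\nu}$. The K\"unneth formula then gives those in Definition \ref{def:betti}(2).

\subsection{The theory of Lurie and Gepner--Meier}
Let $R=H\C[u^{\pm1}]$ and let $\mathbf E$ be the base change of $\cC$ to $R$. The element $\omega^{-1}\otimes u$ of $\Lie\cC\otimes\pi_2R$ is an orientation of $\mathbf E$ \cite{Lur18}. We use the following result \cite{GM23}, \cite[Theorem A]{LMN26}. There is an exact symmetric monoidal contravariant functor from finite $T$-spectra to quasi-coherent sheaves on $\mathbf E^r$, which sends $S^{[\chi]}$ to $\chi^*\cO(-0)$. Its global sections are represented by an $E_\infty$-ring $T$-spectrum, which is our $\Ell(\cC,\omega)$. The map to Borel cohomology is pullback along the orientation.

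\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:allranks}]
The sheaf of $S^{-V}$ is the base change of $\cO(D_V)$. So $\Ell(\cC,\omega)$ has elliptic Betti numbers. The orientation identifies the formal group of $\cC$ with the additive group, through the coordinate $z$ with $dz=\omega$. Hence $\lambda_1$ is Laurent expansion in this coordinate, and the curve of $\Ell(\cC,\omega)$ is $(\cC,\omega)$.

Given $E$, let $(\cC,\omega)$ be its curve. Theorem \ref{thm:unique} applied to $E$ and $\Ell(\cC,\omega)$, together with Corollary \ref{cor:positive}, gives everything except uniqueness. An equivalence which is linear on Borel cohomology induces an isomorphism of the $P$-modules $M_1$ respecting $L(0)$ and $L(2[x_1])$. So it preserves the series $p$, and hence $g_2$ and $g_3$.
\end{proof}

\subsection{The theories of Barucco and Greenlees}
\begin{proof}[Proof of Corollary \ref{cor:comparison}]
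In \cite[Section 6]{Bar22}, maps from a representation sphere to the injective resolution of $E\cC_{\T^2}$ are identified with the global sections of the Cousin resolution of the corresponding line bundle. This is stated there for genuine representations and their negatives. The argument only multiplies by integer powers of the local coordinates, so it applies to every virtual $V$. The Adams spectral sequence collapses by parity, and so the theory has elliptic Betti numbers.

In \cite[Section 5]{Bar22} the module $I_1$ is local cohomology at the torsion points, and Euler classes act on it through the logarithm of $t_e$. So $M_1$ is the completed local ring at the origin, and $\lambda_1$ is Laurent expansion in the logarithm. The curve of the theory is therefore $(\cC,\omega)$, and Theorem \ref{thm:unique} applies.
\end{proof}

\begin{rem}\label{rem:circle}
For the circle, Betti numbers do not force the theory to be $\Ell(\cC,\omega)$. Let $\K$ be the ring of meromorphic functions on $\cC$ with poles at torsion points, and let $\cO_n\subset\K$ consist of those regular at the points of exact order $n$. Greenlees' theory \cite{Gre05} is given by the maps
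\[
\Q[c^{\pm1}]\otimes\K\longrightarrow\K/\cO_n,\qquad c^j\otimes f\longmapsto t_n^jf,
\]
made $2$-periodic, where $t_n$ is a local equation for those points. Its values on spheres are the kernels and cokernels of the maps $\K\to\bigoplus_n\K/t_n^{-v_n}\cO_n$, which do not depend on the choice of the $t_n$. But $\lambda_1$ is expansion in $t_1$, so the series $p$ is $\wp$ written in that coordinate, up to scaling and a constant. If $t_1=z+z^2+\cdots$, then $p$ is not even, whereas it is even for every $\Ell(\cC,\omega)$. Varying the jet of $t_1$ gives families of inequivalent periodic theories depending on arbitrarily many parameters, all with elliptic Betti numbers.
\end{rem}

\appendix
\section{Algebraic models}\label{app}
We use the following facts from \cite{Gre08}; the definitions are also recalled in \cite[Appendix A]{Bar22}. There is a homology functor $\pi_*^\A$ from rational $T$-spectra to a graded abelian category $\A(T)$, with a convergent Adams spectral sequence \cite[Theorem 1.1]{Gre08}. In particular, if $\pi_*^\A J$ is injective, then
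\[
[Z,J]^T_*\cong\Hom_{\A(T)}(\pi_*^\A Z,\pi_*^\A J)\qquad\text{for all }Z .
\]
A map inducing an isomorphism on $\pi_*^\A$ is an equivalence.

Let $\mathcal G_j$ be the family of subgroups of codimension at least $j$, so that $\mathcal G_r=\F$. For a $T$-spectrum $E$ put
\[
J^j(E):=\Sigma^j\operatorname{cofibre}(E\mathcal G_{j+1,+}\to E\mathcal G_{j,+})\wedge E .
\]
The connecting maps make $\pi_*^\A J^0(E)\to\dots\to\pi_*^\A J^r(E)$ a complex, natural in $E$. This is the \emph{Cousin complex} of $E$. Its terms are
\[
\pi_*^\A J^j(E)=\bigoplus_Sf_S(I_S(E)),\qquad I_S(E):=\pi_*^{T/S}(\Sigma^jE\F_+\wedge\Phi^SE).
\]
Here $S$ runs over the subtori of codimension $j$, and $E\F_+$ refers to the finite subgroups of $T/S$. The functor $f_S$ is additive, and sends a torsion module to an object which is constant below $S$.

Rationally $E\F_+$ splits as a wedge with one summand for each finite subgroup. Correspondingly $I_S(E)$ is the sum of the modules $I_H=\pi_*\Sigma^{2j}(\Phi^HE)_{hT/H}$ over the subgroups with $H_e=S$. If $\pi_*\Phi^HE$ is even, the homotopy orbit spectral sequence collapses and
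\begin{equation}\label{eq:IH}
I_H\cong\Sigma^{2j}H_*(BT/H)\otimes\pi_*\Phi^HE .
\end{equation}
This is an even injective torsion $H^*(BT/H)$-module, whose socle is naturally $\Sigma^{2j}\pi_*\Phi^HE$. When this holds for all $H$, each $\pi_*^\A J^j(E)$ is even, and it is injective by \cite[Lemma 5.1 and Corollary 5.2]{Gre08}.

Finally, for finite $F$ the Adams spectral sequence and \eqref{eq:IH} give natural isomorphisms, up to even shifts,
\begin{equation}\label{eq:matlis}
M_F[u^{\pm1}]\cong\Hom_{H^*(BT/F)}(H_*(BT/F),I_F),\qquad I_F\cong H_*(BT/F)\otimes_{H^*(BT/F)}M_F[u^{\pm1}].
\end{equation}

\end{document}
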